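\documentclass{ws-procs9x6}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\C}{{\mathbb C}}

\begin{document}

\title{Conservation laws of all orders in Chern--Simons electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\address{}
\maketitle

\abstracts{
The local conservation laws of source-free electrodynamics with a Lorentz- and
CPT-violating Chern--Simons term are classified for every constant background
vector and to all orders in derivatives. Earlier counts were confined to point
transformations and gave eight laws for a lightlike vector and seven otherwise.
These numbers are shown to open two infinite sequences, $8,15,275,300,\ldots$
and $7,11,80,140,\ldots$. Both sequences are determined exactly, and the
corresponding symmetries are constructed. The lightlike model has more
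conservation laws at every order.}

\section{Introduction}
\label{intro}

Lorentz and CPT symmetry may be broken by the ground state of an underlying
theory, for instance in string field theory\cite{ks} or through cosmologically
varying scalars.\cite{klp} The Standard-Model Extension\cite{sme} collects the
possible low-energy effects. Its CPT-odd photon sector is the
Maxwell--Chern--Simons (MCS) model,\cite{cfj} with Lagrangian
$-\frac14F^2+k_\mu A_\nu\tilde F^{\mu\nu}$ and field equations
\begin{equation}
(\cE A)^\nu\equiv\partial_\mu F^{\mu\nu}+2k_\mu\tilde F^{\mu\nu}=0 .
\label{eom}
\end{equation}
Throughout, $k^\mu\neq0$ is constant and the field is classical and free.

A basic question is how much symmetry survives. Hariton and
Lehnert\cite{hl,lehnert} examined the currents formed from the energy--momentum
tensor and a conformal Killing vector. Seven are conserved if $k^2\neq0$, and
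eight if $k^2=0$. Nikitin and Kuriksha\cite{nk} recovered this list from the Lie
symmetries of the field equations. Lehnert\cite{map} also found a nonlocal map
from the lightlike model to Maxwell theory. Maxwell theory has many further
conservation laws, beginning with Lipkin's zilch,\cite{lipkin} and Anco and
Pohjanpelto\cite{ap} classified them all. We know of no corresponding result for
$k^\mu\neq0$, and the present work supplies one.

We make no ansatz for the current. A conservation law is any smooth function
$J^\mu$ of $x$, $A$, and finitely many derivatives of $A$ that is conserved on
shell, taken modulo superpotentials and terms vanishing on shell. We show that
every such law is the sum of a linear law, which expresses the superposition
principle, and a quadratic law. The Noether symmetry of a quadratic law acts on
$F$ as a differential operator, whose on-shell order we call the \emph{rank}.
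Energy and angular momentum have rank one, and the zilch has rank two. Let
$\cN_n$ be the number of independent quadratic laws of rank $n$ modulo those of
lower rank. For $k^2=0$ we find
\begin{equation}
\cN_n=\begin{cases}
\frac1{12}\,n^2(n+1)^2(2n+1), & n\text{ even},\\[3pt]
1+\frac14\,(n+1)(2n^4+3n^3+2n^2+3n+4), & n\text{ odd}.
\end{cases}
\label{Nnull}
\end{equation}
For $k^2\neq0$ the answer is Eq.~\eqref{Nnon} below. The first values are
\[
\begin{array}{c|ccccc}
n & 1&2&3&4&5\\ \hline
k^2=0 & 8&15&275&300&2542\\
k^2\neq0 & 7&11&80&140&441
\end{array}
\]
The first column is the earlier count, now free of the Killing-vector ansatz.

Section~\ref{reduction} turns the problem into one about differential operators
in momentum space. Section~\ref{null} solves it for lightlike $k^\mu$. The other
backgrounds are treated in Sec.~\ref{nonnull}, which ends by comparing the two
counts.

\section{Conserved currents in the MCS model}
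\label{reduction}

This section shows that quadratic conservation laws are the momentum-space
operators that satisfy one linear condition and are odd under an adjoint.

We use three results of Barnich, Brandt, and Henneaux\cite{bbh} on linear
irreducible gauge theories. They apply because Eq.~\eqref{eom} has the
highest-derivative terms and the Noether identity of Maxwell theory. All forms in
them are local functions of the field, and $\approx$ means equality on shell.
\begin{itemize}
\item[(i)] The relation $\partial_\mu J^\mu=Q_\nu(\cE A)^\nu$ gives a bijection
between conservation laws and symmetries $A\to A+\epsilon Q$ of the action,
modulo those with $Q\approx d\Lambda$.
\item[(ii)] A one-form with $dQ\approx0$ obeys $Q\approx d\Lambda$.
\item[(iii)] A two-form with $d\Phi\approx0$ obeys $\Phi\approx c\,G+dQ$ with a
unique constant $c$. Here $G$ is the dual of $F+2(k\cdot x)\tilde F$, whose flux
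is the electric charge.
\end{itemize}
We also need an elementary fact about a linear differential operator $R$ that
maps unconstrained fields to one-forms.
\begin{itemize}
\item[(iv)] If $\cE R$ has order at most $m+1$, then $dR$ has order at most $m$.
If $\cE R=0$, then $dR=0$.
\end{itemize}
Otherwise the principal symbol $\Phi$ of $dR$ would obey $p^\mu\Phi_{\mu\nu}=0$
and $p\wedge\Phi=0$ for all $p$, so that $p^2\Phi=0$.

We work with complex coefficients, which does not affect any count, and write
$p_\mu$ for $\partial_\mu$. Let $M$ be the space of constant linear combinations
of $F_{\mu\nu}$ and its derivatives, modulo the field equations and the Bianchi
identity. Let $M_n$ be the part with at most $n$ derivatives. Plane waves
$e^{p\cdot x}$ lie on the complex mass shell $X$ defined by
\begin{equation}
\Delta(p)\equiv p^4+4(k\cdot p)^2-4k^2p^2=0 .
\end{equation}
Sections~\ref{null} and~\ref{nonnull} open with explicit descriptions of $M$,
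which are independent of the present section and show two things. First, an
element of $M$ is determined by its plane-wave amplitude. Thus $\Delta M=0$, a
polynomial in $p$ acts injectively on $M$ unless it vanishes on a component of
$X$, and all on-shell values of the derivatives at a point are attained by actual
solutions. Second, multiplication by $p_\mu$ raises the number of derivatives of
a nonzero element by exactly one.

Let $\Xi$ be the set of $\xi\in\C^4$ for which $\Delta(p+\xi)$ vanishes on a
component of $X$. If $k^2\neq0$, then $\Delta$ is irreducible
(Sec.~\ref{nonnull}), and its cubic terms under the shift give $\Xi=\{0\}$. If
$k^2=0$, then $\Delta=(p+ik)^2(p-ik)^2$ and $\Xi=\{0,\pm2ik\}$. Suppose that a
smooth function $\phi(x)\in M_n$ satisfies
\begin{equation}
\Delta(p+\partial_x)\,\phi(x)=0 .
\label{shift}
\end{equation}
The matrix $\Delta(p+\xi):M_n\to M_{n+4}$ is injective for $\xi\notin\Xi$, so its
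maximal minors have no common zero outside $\Xi$. By Cramer's rule they
annihilate $\phi$ when $\xi$ is replaced by $\partial_x$. The Nullstellensatz
then shows that $\phi$ is a sum of polynomials times $e^{\xi\cdot x}$ with
$\xi\in\Xi$. Results of this kind, and of the kind proved next, are known for
other equations.\cite{linear,pa}

We can now exclude nonlinear symmetries. Let $Q[A]$ be a symmetry of the action,
so that it maps solutions to solutions. Linearizing about a solution in a
pure-gauge direction and using (iv) shows that $dQ$ is gauge invariant on shell.
The second variation of a component of $dQ$ about a solution is therefore a
function $\phi(x)\in M_n\otimes M_n$ with $\Delta(p+p'+\partial_x)\phi=0$. Since
$\Xi$ is finite, $\Delta(p+p'+\xi)$ never vanishes on a component of $X\times X$.
The minors now have no common zero at all, and $\phi=0$. Hence $dQ$ is affine in
$F$ on shell. The constant and linear Taylor terms of $Q$ are separately
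symmetries of the action, and the remainder is trivial by (ii).

The currents follow from
\begin{equation}
\Omega^\mu(a,A)=a_\nu F^{\mu\nu}-A_\nu(da)^{\mu\nu}
+2\varepsilon^{\mu\nu\rho\sigma}k_\nu a_\rho A_\sigma ,
\end{equation}
whose divergence is $a\cdot\cE A-A\cdot\cE a$. A field-independent $Q$ is a
solution $a$ and gives the linear law $\Omega^\mu(a,A)$. A linear $Q$ gives the
quadratic law $\frac12\Omega^\mu(QA,A)$.

Next, consider any linear differential operator $S$ that maps solutions $F$ to
solutions. Expressing the derivatives of $SF$ at $x$ through those of $F$ defines
linear maps $S(x):M\to M$. They satisfy $\partial_\mu S=[S,p_\mu]$, and
conversely every such family of finite order defines an operator on solutions.
For $\phi\in M$, the function $S(x)\phi$ obeys Eq.~\eqref{shift}. It follows that
$S$ is a sum of operators
\begin{equation}
S(x)=e^{\xi\cdot x}e^{x\cdot\delta}D,\qquad
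\delta_\mu D\equiv[D,p_\mu]-\xi_\mu D,\qquad \xi\in\Xi,
\label{SD}
\end{equation}
where $D:M\to M$ is annihilated by any $r+1$ of the $\delta_\mu$ for some $r$. In
other words, $D$ is a differential operator of order $r$ in momentum space,
combined with a shift by $\xi$. We call the least such $r$ the \emph{degree} and
$(x\cdot\delta)^rD/r!$ the \emph{symbol}. The rank is at most $n$ exactly when
$D$ and all $\delta_{\mu_1}\cdots\delta_{\mu_j}D$ add at most $n$ derivatives.

By (iii), $SF\approx c(S)\,G+dQ$, so $S$ comes from a local transformation of $A$
exactly when $c(S)=0$. In that case $\cE Q$ vanishes on shell and can be written
as $\cE Q=Q^{\dagger T}\cE$, where $T$ is the formal transpose. Equivalently,
\begin{equation}
\cE Q^\dagger=Q^T\cE .
\label{dagger}
\end{equation}
This is Wald's adjoint construction.\cite{wald} By (iv), $Q^\dagger$ is unique
up to trivial symmetries, and it is trivial if $Q$ is. We obtain an involution
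$S\mapsto S^\dagger$ on $\ker c$ that reverses products and sends $p_\mu$ to
$-p_\mu$. A symmetry of the action obeys $Q^T\cE+\cE Q=0$ and is therefore odd
under $\dagger$. Conversely, Eq.~\eqref{dagger} shows that $Q-Q^\dagger$ always
obeys this condition. We conclude that
\begin{equation}
\{\text{quadratic laws}\}\cong\{S:\ c(S)=0,\ S^\dagger=-S\}.
\label{noether}
\end{equation}

The involution preserves the rank. If $S$ has rank $n$, then $\partial_0(SF)$ is
generated by $Q_\nu=(SF)_{0\nu}$, which has order $n+1$ in $A$. By
Eq.~\eqref{dagger} and (iv), the map $F\mapsto S^\dagger\partial_0F$ has rank at
most $n+1$. Hence $S^\dagger$ has rank at most $n$. The involution also commutes
with $\delta_\mu$, so it acts on symbols through its action on operators of
degree zero. To count the laws of rank at most $n$, it is thus enough to count
odd symbols.

\section{Symmetry counting in the lightlike MCS model}
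\label{null}

We show here that the lightlike model contains a free Weyl spinor as a local
field, and that its symmetries form three explicit families.

Choose coordinates with $ds^2=2(du\,dv-dz\,d\bar z)$ and $k\cdot x=u$, and write
$(s,q,w,\bar w)$ for $(\partial_u,\partial_v,\partial_z,\partial_{\bar z})$. Put
$s_\pm=s\pm i$ and $\Pi=s_+s_-$. The components $\phi_0=F_{vz}$,
$\phi_1=\frac12(F_{vu}+F_{\bar zz})$, and $\phi_2=F_{\bar zu}$ are multiplied by
$i$ under duality if $z$ and $\bar z$ are suitably labeled.
Equation~\eqref{eom} and the Bianchi identity become
\begin{equation}
\begin{aligned}
q\phi_1&=\bar w\phi_0, & w\phi_1&=s_+\phi_0,\\
q\phi_2&=\bar w\phi_1-i\bar\phi_0,\qquad & w\phi_2&=s_+\phi_1-i\bar\phi_1,
\end{aligned}
\label{NP}
\end{equation}
together with their conjugates. The first line is the Weyl equation for
\begin{equation}
\psi=e^{iu}(\phi_0,\phi_1).
\label{down}
\end{equation}
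Conversely, substitution shows that any Weyl solution $\psi$ yields the MCS
solution
\begin{equation}
A=e^{-iu}(\psi_0\,dz+\psi_1\,du)+\text{c.c.}
\label{up}
\end{equation}
These maps adapt Penrose's spin lowering and raising.\cite{pr} The phase is the
one that appears in Lehnert's nonlocal map.\cite{map}

We parametrize the two cones of $X$ by
\[
q=y_1y_3,\qquad w=y_1y_4,\qquad \bar w=y_2y_3,\qquad s_\pm=y_2y_4 .
\]
Let $P_\pm$ be the span of the monomials $y^N$ with $N_1+N_2-N_3-N_4=\pm1$, and
let $P=P_+\oplus P_-$. The amplitudes on the two cones are
\begin{equation}
\begin{aligned}
\phi_0&=(qy_1,0), & \phi_1&=(qy_2,0), & \phi_2&=(y_2^2y_3,\,-iy_3),\\
\bar\phi_0&=(0,qy_3),\quad & \bar\phi_1&=(0,qy_4),\quad &
\bar\phi_2&=(iy_1,\,y_1y_4^2).
\end{aligned}
\label{amp}
\end{equation}
As in Maxwell theory, $M_n/M_{n-1}$ is spanned by the totally symmetrized spinor
derivatives.\cite{pr} Their leading amplitudes are distinct monomials of degree
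$2n+3$. Thus $M$ embeds in $P$, and an element with exactly $n$ derivatives has
degree $2n+3$. Equations~\eqref{NP} and~\eqref{amp} also give
\begin{equation}
M=qP\ \oplus\ \C[s,w]\,\bar\phi_2\ \oplus\ \C[s,\bar w]\,\phi_2 .
\label{split}
\end{equation}
In particular $M\cap P_\pm=qP_\pm$, while the projection of $M$ to $P_\pm$ is
spanned by the monomials divisible by $y_1$ or $y_3$.

A differential operator $D$ extends uniquely to $M[q^{-1}]=P[q^{-1}]$, where it
has four blocks. On $P_\pm$ we have $\Delta_\pm(p+\xi)^{r+1}D=0$, with
$\Delta_\pm=s_\pm q-w\bar w$. Therefore $D=(D_+,D_-)$ is diagonal for $\xi=0$,
and it has a single off-diagonal block for $\xi=\pm2ik$. Each block is a finite
sum
\begin{equation}
y^N\mapsto\sum_\beta g_\beta(N)\,y^{N+\beta},
\end{equation}
where the $g_\beta$ are polynomials on the hyperplane of allowed exponents. The
$\delta_\mu$ are commutators with the four products $y_iy_j$ above. They take
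finite differences of $g_\beta$ in directions spanning this hyperplane and add
two to $\sum_i\beta_i$. Hence
\begin{equation}
\operatorname{rank}D=\max_\beta\Big(\deg g_\beta+\tfrac12\sum_i\beta_i\Big).
\label{rank}
\end{equation}

We use the standard argument for operators on monomial rings.\cite{musson} A
block is a polynomial in $y_i$ and $\partial_i=\partial/\partial y_i$ exactly
when each $g_\beta$ vanishes on the planes $N_i=0,\ldots,-\beta_i-1$. This holds
whenever the block maps the projection of $M$ to polynomials, because the
exponents of that projection are Zariski dense in these planes.

The first family, $\cW$, consists of the operators with $DM\subset qP$. It
contains every operator with $\xi\neq0$. By the preceding argument, its elements
are precisely $D=qD'$ with $D'$ an arbitrary polynomial operator on $P$. In
spacetime, one applies the map \eqref{down}, then any symmetry operator of the
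Weyl equation,\cite{pa} and then the map \eqref{up}. The last step supplies a
potential, so $c=0$ on $\cW$. To count the $D'$, count monomials of bidegree
$(a,b)$ in $(y_1,y_2,\partial_3,\partial_4)$ and
$(y_3,y_4,\partial_1,\partial_2)$ modulo the hyperplane relation. Their number is
\[
d_{ab}=\tbinom{a+3}3\tbinom{b+3}3-\tbinom{a+2}3\tbinom{b+2}3 .
\]
At rank $n$, each diagonal block has $d_{n-1,n-1}$ operators and each
off-diagonal block has $d_{n,n-2}$.

It remains to find how an operator with $\xi=0$ can act on the last two summands
of Eq.~\eqref{split}, modulo $qP$. The blocks $D_\pm$ are polynomial and preserve
$qP_\pm$. For $i=1,3$ and $\beta_i<0$, the latter property makes $g_\beta$ vanish
at $N_i=-\beta_i$ as well. Consequently
\begin{equation}
D_\pm=T_0^\pm+y_1T_1^\pm+y_3T_3^\pm \pmod{\cW},
\end{equation}
where $T_0$ acts only on $y_2,y_4$, and $T_i$ only on $y_i,y_2,y_4$. These
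operators do not mix the two summands.

On functions of $s$ times $w^j$, the operator $T_0$ depends polynomially on $j$,
and $j+1$ is the eigenvalue of $\partial_ww$. The two induced operators therefore
have the forms $\ell_1+Uw$ and $\ell_2+\bar U\bar w$. Here $U$ and $\bar U$ are
independent polynomial differential operators, and $\ell_1,\ell_2$ act on $s$
alone and are found by setting $j=-1$. The two entries of Eq.~\eqref{amp} must
give the same result:
\[
\ell_1=y_4T_0^+y_4^{-1}=y_4^{-1}T_0^-y_4,\qquad
\ell_2=y_2^{-1}T_0^+y_2=y_2T_0^-y_2^{-1}.
\]
Thus $\ell_2=s_+^{-1}\ell_1s_+$ and $\ell_1=s_-^{-1}\ell_2s_-$. It follows that
$\ell_1$ commutes with $\Pi$, so $\ell_1=\ell_2$ is a polynomial in $s$. This is
the second family, spanned by the powers of $\partial_u$.

After this polynomial is subtracted, $T_0^\pm$ is divisible by
$N_2-N_4\mp1=N_3-N_1$ and can be absorbed into $T_1$ and $T_3$. Agreement of the
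two entries on $\C[s,w]\bar\phi_2$ then requires that
\begin{equation}
T_1^+=Uy_4\quad\text{and}\quad T_1^-=y_4^2Uy_4^{-1}
\quad\text{be polynomial operators.}
\label{admissible}
\end{equation}
Conversely, for any such $U$, the operator $(y_1T_1^+,y_1T_1^-)$ preserves $M$
and induces $Uw$ on the one summand and zero on the other. These operators and
their conjugates form the third family. Equation~\eqref{admissible} fixes their
$g_\beta$ at $N_3=0$, and we extend them without raising their degrees. By
Eq.~\eqref{rank}, the rank is then the highest total power of $s,w$ in $Uw$. No
operator inducing $\ell_1+Uw$ has lower rank than either term, so the three
families can be counted separately.

To solve Condition~\eqref{admissible}, put $N=w\partial_w$ and split $U$ into
terms $\omega_\gamma V(s,\partial_s,N)$. Here $\omega_\gamma=w^{\gamma-1}$ for
$\gamma\geq1$ and $\omega_\gamma=\partial_w^{1-\gamma}$ for $\gamma\leq0$. The
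condition says that, for generic complex $N$, a nonnegative integer power of
$y_4$ is never lowered to a negative one. Equivalently,
\begin{equation}
V\,\Gamma_0\,\C[s]\subset\Gamma_\gamma\,\C[s],\qquad
\Gamma_j\equiv s_+^{\,1-N-j}s_-^{\,-1-N-j}.
\label{ladder}
\end{equation}
Order the terms $f(s)\partial_s^\alpha N^b$ of $V$ first by $\alpha+b$ and then
by $\alpha$. Suppose that $s_\pm^a$ occurs in the expansion of the leading $f$
about $s_\pm=0$. The corresponding polynomial $g(N_1,N_2)$ has leading monomial
$N_2^\alpha N_1^b$. It must contain at least $\alpha-a$ factors
$N_2+\text{const}$ and at least $\alpha-a-\gamma$ factors
$N_1+N_2+\text{const}$. Together these number at most $\alpha$. Hence $f$ is
divisible by $\Pi^m$, where
\[
m=\max\big(0,\,-\gamma,\,\lceil(\alpha-\gamma)/2\rceil\big).
\]

This bound is attained. The operator $\partial_s$ raises the index of
$\Gamma_j\C[s]$ by one, while $\Pi$ and
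\[
Y_j=\Pi\,\Gamma_j\partial_s\Gamma_j^{-1}=\Pi\partial_s+2(N+j)s+2i
\]
lower it by one. With $l=\min(\alpha,m)$ we have $\alpha-l-m\leq\gamma$, so the
operators
\begin{equation}
U=\omega_\gamma\,s^aN^b\,\partial_s^{\alpha-l}\,\Pi^{m-l}\,
Y_{1-l}\cdots Y_{-1}Y_0
\label{basis}
\end{equation}
satisfy Condition~\eqref{ladder} for all $\gamma\in{\mathbb Z}$ and
$\alpha,a,b\geq0$. Their leading terms are
$\omega_\gamma s^a\Pi^m\partial_s^\alpha N^b$, and their other terms contain no
higher total power of $s,w$. Successive subtraction of leading terms shows that
they form a basis adapted to the rank, which is
\[
n=\max(\gamma,1)+2m+a+b .
\]
Summing $t^{n-1}$ over this basis gives
\[
\sum_{\gamma}\frac{t^{\max(\gamma-1,-2\gamma)}}{(1-t)^2}
\Big(|\gamma|+\frac{1+t^2}{1-t^2}\Big)
=\frac{3+3t+4t^2+t^3}{(1-t)^2(1-t^2)^2}.
\]
The even part of this series is $(3+13t^2+6t^4)/(1-t^2)^4$. For odd $n$, the
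number of basis elements is therefore
\[
u_n=\tfrac1{24}(n+1)(11n^2+13n+12).
\]

We now apply Eq.~\eqref{noether}, beginning with $c$. A translation applied to a
closed form gives an exact form. Moreover, $G[\partial_\mu F]$ differs from
$\partial_\mu G[F]$ by a multiple of $F=dA$. Hence $c(p_\mu D)=c(Dp_\mu)=0$ for
all $D$. Let $D$ induce $Uw$, and choose a polynomial operator $U'$ with
$[U',w]=U$. For large $K$, the operator $\Pi^KU'$ satisfies
Condition~\eqref{admissible} and defines an operator $D''$ of the third family.
Then $\Pi^KD-[D'',w]\in\cW$, so that $c(D)=c(\Pi^KD)=0$. Thus $c$ vanishes on all
three families.

The diagonal blocks of $\cW$ are the operators with $\xi=0$ that are annihilated,
on either side, by $\Delta_+$ or by $\Delta_-$. Since
$\Delta_+^\dagger=\Delta_-$, the involution exchanges them. They contribute
$d_{n-1,n-1}$ laws at rank $n$.

For the off-diagonal blocks we need one example. The field $\chi=e^{iu}\phi_0$
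obeys $\Box\chi=e^{iu}[\partial_v(\cE A)_z-\partial_z(\cE A)_v]$, so that
\begin{equation}
J_\mu=\partial_\mu\chi\,\partial_v\chi
-\tfrac12\eta_{\mu v}\,\partial^\nu\chi\,\partial_\nu\chi
\label{chiral}
\end{equation}
is conserved. Its Noether symmetry has degree zero and changes $\bar\phi_0$ by
$e^{2iu}\partial_v^3\phi_0$. This operator, multiplication by $q^2y_1^2$, is
therefore odd, and it has rank three. Any other homogeneous operator of degree
zero in this block differs from it by a ratio of polynomials in the shifted
momenta $y_iy_j$, each of which contributes a sign under $\dagger$. A homogeneous
symbol of rank $n$ thus has parity $(-1)^n$. With the conjugate block, we obtain
$2d_{n,n-2}$ laws for odd $n$ and none for even $n$.

Modulo $\cW$, the operators of degree zero are polynomials in $p$, so $\dagger$
acts on symbols by $p\to-p$. The symbols of $\Pi$ and $Y_j$ are even, and that of
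$N$ is odd. The second and third families therefore also have parity $(-1)^n$.
Altogether, $\cN_n=d_{n-1,n-1}$ for even $n$, and
\[
\cN_n=d_{n-1,n-1}+2d_{n,n-2}+2u_n+1
\]
for odd $n$. This establishes Eq.~\eqref{Nnull}.

The fifteen laws of rank two have a simple meaning. The Weyl equations for
$\psi$ are the components $(\cE A)_v$ and $(\cE A)_z$, so the fifteen conformal
currents of the Weyl theory, evaluated on Eq.~\eqref{down}, have their Noether
symmetries in $\cW$. Every conformal Killing vector thus yields a gauge-invariant
conserved current, including the seven that are broken as point transformations.

\section{Symmetry counting in the timelike and spacelike MCS models}
\label{nonnull}

For $k^2\neq0$ we have $\Xi=\{0\}$, so there are no oscillating currents like
\eqref{chiral}. This section shows that all symbols are products of a few scalars
and vectors, and that exactly one odd symmetry lacks a local current.

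All operators $S$ now have polynomial coefficients. The same may be assumed of
$Q$ in (iii), because a solvable constant-coefficient system with polynomial
right-hand side has a polynomial solution.\cite{northcott} We may therefore use a
complex Lorentz transformation and rescaling to set $k^\mu=(-\frac12,\vec0)$,
which covers both signs of $k^2$. The fields are then divergence free and obey
\[
\partial_0\vec B=-\vec\nabla\times\vec E,\qquad
\partial_0\vec E=\vec\nabla\times\vec B+\vec B .
\]
With $\kappa=1-\tau^2$, $\lambda=\tau^2/\kappa$, and $\vec p=\vec\nabla$, the
plane waves are
\begin{equation}
p_0=i\tau/\kappa,\quad \vec p=i\lambda\vec n,\quad
\vec E=\vec\varepsilon,\quad \vec B=i\tau\vec\varepsilon,
\end{equation}
where $\vec n^{\,2}=1$ and $i\vec n\times\vec\varepsilon=\vec\varepsilon$. Note
that $\lambda=-p^2$. The part $\lambda\neq0$ of $X$ is the product of the complex
unit sphere and the Riemann sphere of $\tau$ with $0,\pm1$ removed. The rest of
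$X$ has lower dimension, so $X$ is irreducible. So is $\Delta=p^4+\vec p^{\,2}$,
since it is not a proper power.

Let $V_j$, $j\geq1$, be the harmonics of helicity one and spin $j$. Time
derivatives can be eliminated, and $\vec E,\vec B$ have at most $2(m+1)(m+3)$
independent spatial derivatives of order $m$. Their amplitudes span
$\lambda^m\{1,\tau\}(V_1\oplus\cdots\oplus V_{m+1})$, which has just this
dimension. Hence $M$ consists of the finite sums of harmonics whose coefficients
$f_j(\tau)$ are rational, have finite poles only at $\pm1$, and satisfy
\begin{equation}
f_j=O(\tau^{2j-2})\ \text{ at }0,\qquad f_j=O(\tau)\ \text{ at }\infty .
\label{Mnon}
\end{equation}
The number of derivatives is the highest pole order at $\tau=\pm1$.

The operator $\pi=\kappa\partial_\tau+\tau$ preserves the condition at infinity,
and its leading part vanishes only at $\pm1$. Every $D$ can thus be written as
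\begin{equation}
D=\sum\varphi(\tau)\,\pi^a\,\Theta ,
\label{normal}
\end{equation}
where $\varphi$ is regular away from $0,\pm1$, including at infinity. The
$\Theta$ run through a basis of angular differential operators adapted to their
order and spin.

The rank is at most $n$ if and only if each term of degree
$r=a+\operatorname{ord}\Theta$ has poles of order at most $n-r$ at $\pm1$. This is
sufficient because $\pi$ and $\Theta$ do not raise pole orders, while a
commutator with $p_\mu$ trades one unit of degree for at most one of pole order.
For necessity, let $n'$ be the largest sum of pole order and degree at one of the
two points, and let $r$ be the largest degree attaining it. The forms
$\kappa\,dp_\mu$ span $d\tau/\kappa$ and $d\vec n$ there. Some $r$-fold
commutator is therefore a multiplication with a pole of order $n'$, up to weaker
poles. Applying it to $\vec\varepsilon$ gives $n\geq n'$.

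The symbols of $\tau\pi$ and of the rotation generators are
\[
H=(1+\tau^2)x^0p_0+2\,\vec x\cdot\vec p,\qquad \vec J=\vec x\times\vec p .
\]
Assign the weights $1,3,2,0$ to $\tau,H,\vec J,\vec n$, and let $\nu$ denote the
largest weight occurring in an expression. The rank criterion and regularity at
infinity show that a symbol of degree $r$ and rank at most $n$ has the form
\begin{equation}
\kappa^{r-n}Z,\qquad Z\in\C[\tau^{\pm1},H,\vec J,\vec n],\qquad \nu(Z)\leq2n .
\label{weight}
\end{equation}

We next find the restriction imposed at $\tau=0$. Define $L$, $\vec K$, and
$\vec n_\pm$ by
\[
L^2=-\vec J^{\,2},\qquad \vec K=\vec n\times\vec J,\qquad
\vec n_\pm=\tfrac12(\vec n\mp\vec K/L),
\]
so that $\vec J\times\vec n_\pm=\pm L\vec n_\pm$. Sans-serif letters will denote
components along a fixed complex null vector. The invariant theory of SO(3) and
the identity ${\sf K}^2=L^2{\sf n}^2-{\sf J}^2$ show that the highest component
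of a multiplet of spin $\ell$ is
\[
Z=\sum_{\rho\leq\ell}{\sf J}^{\ell-\rho}
(\alpha_\rho{\sf n}^\rho+\beta_\rho{\sf n}^{\rho-1}{\sf K}),\qquad \beta_0=0,
\]
with $\alpha_\rho,\beta_\rho\in\C[\tau^{\pm1},H,L^2]$. For the largest $\rho$
present, the coefficient of ${\sf J}^{\ell-\rho}{\sf n}_+^\rho$ is
$g=\alpha_\rho-L\beta_\rho\equiv\sum_e\tau^eg_e(H,L)$.

The coefficients of a symbol, as a polynomial in $x$, multiply the finitely
generated module $M$ into itself. They therefore satisfy monic equations over
$\C[p]$, and the symbol is bounded whenever $x$ and $p$ are. Fix $\vec J$ and
rotate $\vec n$ about it, so that $\vec n_+$ is multiplied by $t\tau^{\mp2}$ and
$\vec n_-$ by the inverse factor. Take $\vec x=\pm2L\vec n_\mp/(i\lambda)$, which
gives $\vec x\times\vec p=\vec J$ and $\vec x\cdot\vec p=\pm L$. Both $\vec x$
and $\vec p$ stay bounded as $\tau\to0$, and a bounded $x^0$ gives
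$H=\pm2L+t'\tau$ for any $t'$. The coefficient of $t^\rho$ shows that
$\tau^{\mp2\rho}g$ is bounded on all these curves. It follows that
\begin{equation}
(H-2L)^{\max(2\rho-e,0)}\,(H+2L)^{\max(-2\rho-e,0)}\ \text{ divides }\ g_e .
\label{divide}
\end{equation}

The solutions can be built from $\tau$, $H$, $\vec J$, and
\begin{equation}
\begin{aligned}
f&=(H^2-4L^2)/\tau,\\
\vec v_e&=\tau^e\big[(H-2L)^{2-e}\,\vec n_++(H+2L)^{2-e}\,\vec n_-\big],
\qquad |e|\leq2,
\end{aligned}
\label{gens}
\end{equation}
which have weights $5$ and $6-2e$. For $\rho,a,b,l\geq0$ and $e\in{\mathbb Z}$,
set
\begin{equation}
Z=H^aL^b{\sf J}^{\,l}\times\begin{cases}
{\sf v}_2^{\,\rho}\,\tau^{e-2\rho}, & e>2\rho,\\
{\sf v}_{e_1}\cdots{\sf v}_{e_\rho}, & |e|\leq2\rho,\\
{\sf v}_{-2}^{\,\rho}\,f^{-e-2\rho}, & e<-2\rho .
\end{cases}
\label{Zbasis}
\end{equation}
In the middle line we make any one choice with $\sum e_i=e$. For $\rho=0$, the
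exponent $b$ is even. For $\rho>0$, an odd power of $L$ is realized by replacing
one $\vec v$ with $\vec J\times\vec v$. The coefficient $g$ of this product is
$\tau^eH^aL^b$ times the divisor in Eq.~\eqref{divide}, and the product has the
same weight as ${\sf J}^lg$. Descending induction on $\rho$ now shows that the
products with $\nu\leq2n$ are independent and span all $Z$ that can occur.

We must still show that each product is realized by an operator. Group its
factors of odd weight, namely $\tau$, $H$, and $f$, into pairs with at most one
left over. Symbols multiply and ranks at most add. Rotations and
$\kappa^{-1}=1+\lambda$ have rank one. It therefore suffices to realize
$\kappa^{-1}Z$ at rank $r+1$ when $Z$ is one of these groups or one of the
$\vec v_e$. Each such $Z$ has degree $r\leq4$ and spin at most one.

We first do so near $\tau=0$. With $h=\tau\partial_\tau$, the operators $\tau$,
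$h$, $\tau^2\vec n$, and
\[
\hat f=\tau^{-1}(h-2j+2)(h+2j+4)
\]
preserve the first condition in Eq.~\eqref{Mnon}. The last one depends on $j$
only through $j(j+1)$ and is a differential operator. It is modeled on the
second-order operator familiar from quadric cones.\cite{bt} Its symbol is $f[h]$,
where the bracket means that $H=\kappa h$ is replaced by $h$. The Poisson
brackets $\{h,\tau\}=\tau$ and $\{L,\vec n_\pm\}=\pm\vec n_\pm$ give
\[
\{f[h],\vec v_e[h]\}=(e+2)\,\vec v_{e-1}[h],
\]
so repeated commutators of $\hat f$ with $\tau^2\vec n$ realize all
$\vec v_e[h]$. Furthermore,
\[
f=f[h]+(\tau^3-2\tau)h^2,\qquad
\vec v_e=\sum_m\tbinom{2-e}{m}(-\tau h)^m\,\vec v_{e+m}[h].
\]
We thus have an operator of the required symbol and spin that preserves the
condition at $\tau=0$.

Write this operator as $\sum\varphi\,\tau^a\pi^a\Theta$. Its terms of degree $r$
already have the form \eqref{weight}. In a term of degree $r'<r$, the conditions
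at $\pm1$ and $\infty$ allow $\varphi$ to be $\kappa^{r'-r-1}$ times any Laurent
polynomial of degree at most $2(r+1-r')-a$. This bound is at least one, since
$a\leq3$. We can therefore replace $\varphi$ by an allowed function that differs
from it by $O(\tau^2)$. Because $\Theta$ raises $j$ by at most one, the change
respects Eq.~\eqref{Mnon}. This completes the construction.

We turn to Eq.~\eqref{noether}. An operator of degree zero is a polynomial in $p$
divided by a power of $\lambda$. Hence $\dagger$ acts on symbols by $p\to-p$,
under which $\tau$, $H$, $\vec J$, $f$, and $\vec v_e$ all change sign. The odd
symbols are those with an odd number of these factors.

Unlike in the lightlike case, $c$ does not vanish identically. It is rotation
invariant, so only scalar operators $S$ matter. These act on the spherically
symmetric solutions away from the origin,
\[
\vec B=q_m\,\vec x/|\vec x|^3,\qquad \vec E=(q_e+q_mx^0)\,\vec x/|\vec x|^3,
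\]
on which $\partial_0$ acts as $(q_e,q_m)\mapsto(q_m,0)$. By (iii), $c(S)\neq0$
exactly when $S$ gives the Coulomb field a magnetic charge. This in turn means
that $[[S,\partial_0],\partial_0]=-2\partial_0\circ S\circ\partial_0$ is nonzero
on these solutions.

The double commutator vanishes for degree at most one. At rank at most two, the
only other operators are products of two rotations, so $c=0$ there. For the
scalar of rank three with symbol $\kappa^{-1}f$, the double commutator is
\[
\partial^2(\kappa^{-1}f)/\partial(x^0)^2=2ip_0(1-4p_0^2),
\]
which acts on these solutions as $2i\partial_0\neq0$. For $n\geq3$, the condition
$c=0$ therefore removes exactly one symbol, which has degree two and is odd. Like
duality in Maxwell theory, this symmetry has no local current.

It remains to count. Put $j=\rho+l+b$ and $\nu=2j+\nu'$ in Eq.~\eqref{Zbasis}.
The product is odd exactly when $j+\nu'$ is odd. Summing the multiplicity
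$2(\rho+l)+1$ over $l$ and $b$ at fixed $j$ gives
\[
W_{j0}=\tfrac12(j+1)(j+2),\qquad W_{j\rho}=(j+1)^2-\rho^2\quad(\rho\geq1).
\]
Let $C_\rho(\nu')$ be the number of choices of $a$ and $e$, which is zero for
$\nu'<0$. The three lines of Eq.~\eqref{Zbasis} give
\begin{align}
\sum_{\nu'}C_\rho(\nu')\,t^{\nu'}
&=\frac1{1-t^3}\Big[\frac t{1-t}+\frac{1-t^{8\rho+2}}{1-t^2}
+\frac{t^{8\rho+5}}{1-t^5}\Big]\nonumber\\
&=\frac1{(1-t)(1-t^2)}
-\frac{t^{8\rho}}{1-t^3}\Big[\frac1{1-t^2}-\frac1{1-t^5}\Big].
\label{Cgen}
\end{align}
The products that are new at rank $n$ have $\nu=2n-1$ or $\nu=2n$. With
$\epsilon_j=1$ for even $j$ and $\epsilon_j=0$ for odd $j$, the result for
$k^2\neq0$ is
\begin{equation}
\cN_n=\sum_{j=0}^n\sum_{\rho=0}^jW_{j\rho}\,C_\rho(2n-2j-\epsilon_j)
-\delta_{n3}.
\label{Nnon}
\end{equation}
For example, the seven laws of rank one belong to $\tau$, $\vec v_2$, and
$\vec J$. The eleven of rank two belong to $\tau^3$, $\tau^2\vec v_2$,
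$\tau^2\vec J$, $H$, and $\vec v_1$.

Finally, we compare the two counts. The subtracted series in Eq.~\eqref{Cgen} has
nonnegative coefficients, because $3a+5b=3(a+b)+2b$. Thus each $C_\rho$ in
Eq.~\eqref{Nnon} is at most $n-j+1$. Since
$\sum_\rho W_{j\rho}=\frac13(j+1)(2j^2+4j+3)$, we obtain
\[
\cN_n\leq\tfrac1{30}(n+1)(n+2)(n+3)(n^2+4n+5)\qquad(k^2\neq0).
\]
The lightlike count is at least $\frac1{12}n^2(n+1)^2(2n+1)$. The ratio of these
two bounds decreases with $n$ and equals $259/300$ at $n=4$. The cases $n\leq3$
are listed in Sec.~\ref{intro}. The lightlike MCS model therefore has strictly
more conservation laws than the timelike and spacelike models at every rank.

\end{document}
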